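\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Monotonicity of the Entropy Dissipation\\ for the Porous Medium Equation with Fractional Pressure\\ in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

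\begin{abstract}
We prove that the dissipation $\int u|\nabla p|^2$ is nonincreasing along the Caffarelli--V\'azquez porous medium flow with pressure $p=(-\Delta)^{-s}u$, for all $d\ge2$ and $0<s<1$. In these dimensions the energy is not displacement convex, and the sign of the Bakry--\'Emery remainder was left open by Carrillo, Huang, Santos and V\'azquez. For the equation without confinement we bound the remainder from below by a sum of squares with universal constants. The bound persists when $(-\Delta)^s$ is replaced by any symmetric L\'evy operator. We deduce the concavity of an entropy power, new regularity estimates for vanishing viscosity solutions, and the exponential decay of the dissipation in self-similar variables. We also prove that the Fisher information decreases for Riesz and Coulomb drift-diffusion equations, at every mass and temperature.
\end{abstract}

\section{Introduction}

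This paper is about the second time derivative of the energy along the nonlocal equation
\begin{equation}\label{eq:CV}
u_t=\nabla\cdot(u\nabla p),\qquad p=(-\Delta)^{-s}u,\qquad x\in\R^d,
\end{equation}
of Caffarelli and V\'azquez \cite{CV1}. Unless otherwise stated, $d\ge2$, $0<s<1$ and $\gamma:=d-2s$. The density $u\ge0$ is transported by the velocity $-\nabla p$, and the pressure is the Riesz potential $p=W*u$, with $W(x)=c_{d,s}|x|^{-\gamma}$. The energy and its dissipation are
\[
\W(u)=\frac12\int up\,dx,\qquad \D(u)=\int u|\nabla p|^2dx .
\]
The equation is the Wasserstein gradient flow of $\W$ \cite{LMS}, and formally $d\W/dt=-\D$. Weak solutions were constructed in \cite{CV1,BIK,LMS}, and their H\"older regularity is studied in \cite{CSV,CV3}. Pressures given by more general L\'evy operators are considered in \cite{FPS}.

The large time behaviour is described in the variables
\begin{equation}\label{eq:ss}
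\rho(\tau,y)=(1+t)^{d\lambda}u\big(t,(1+t)^\lambda y\big),\qquad \tau=\log(1+t),\qquad \lambda=\frac1{\gamma+2},
\end{equation}
in which $\rho_\tau=\nabla\cdot(\rho\nabla\xi)$ with $\xi=(-\Delta)^{-s}\rho+\lambda|y|^2/2$. Writing $m_2$ for the second moment, the entropy and its dissipation are now
\[
\E(\rho)=\W(\rho)+\frac\lambda2m_2(\rho),\qquad \I(\rho)=\int\rho|\nabla\xi|^2dy .
\]
For each mass, $\E$ is minimized by a profile $\rho_\infty=K(R^2-|y|^2)_+^{1-s}$, on whose support $\xi$ is constant \cite{CV2,BIK,CHSV}.

The method of Bakry and \'Emery \cite{BE} consists in differentiating the energy a second time. For the heat and porous medium equations it shows that the dissipation decreases and that entropy powers are concave \cite{Costa,CT,ST}. The geometric reason is displacement convexity \cite{McCann,Otto}. Carrillo, Huang, Santos and V\'azquez \cite{CHSV} carried out the computation for the fractional pressure, with an arbitrary strength $\lambda$ of the confinement. They found $d\I/d\tau=-2\lambda\I-2\Rem_\lambda$, where
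\begin{equation}\label{eq:Rlambda}
\Rem_\lambda(\rho)=\frac12\iint\rho(x)\rho(y)\big\langle D^2W(x-y)(\nabla\xi(x)-\nabla\xi(y)),\nabla\xi(x)-\nabla\xi(y)\big\rangle\,dx\,dy .
\end{equation}
In one dimension the integrand is nonnegative. For $d\ge2$ the matrix $D^2W$ has $d-1$ negative eigenvalues, and they left the sign of the remainder open. To our knowledge the sign has been unknown even for $\lambda=0$, where the question is whether $\D$ decreases along \eqref{eq:CV}. Dolbeault and Zhang \cite{DZ} raise a similar question for a fractional fast diffusion equation. Relaxation results for Riesz flows in several dimensions, such as \cite{CRS,CCCF}, rest on other arguments.

We answer the question for $\lambda=0$ in every dimension. Our main result, Theorem~\ref{thm:main}, is the inequality
\begin{equation}\label{eq:main}
-\frac12\frac{d\D}{dt}=\Rem_0\ \ge\ \frac23\Big\|p_t-\frac12|\nabla p|^2\Big\|_{\dot H^s}^2+\frac1{36}\iint|\nabla p(x+h)-\nabla p(x)|^4\,dx\,\nu_s(dh),
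\end{equation}
where $\nu_s(dh)=C_{d,s}|h|^{-d-2s}dh$ is the jump measure of $(-\Delta)^s$. It holds with the same constants for every symmetric L\'evy operator, isotropic or not. It has three consequences.
\begin{itemize}
\item[i)] Along $u_t=\eps\Delta u+\nabla\cdot(u\nabla p)$, the Fisher information $\int u|\nabla p+\eps\nabla\log u|^2$ is nonincreasing, with no smallness assumption (Theorem~\ref{thm:fisher}). This includes the drift-diffusion-Poisson equation, $s=1$ and $d\ge3$.
\item[ii)] For vanishing viscosity solutions of \eqref{eq:CV}, with vacuum allowed, the energy identity holds, $\D$ is nonincreasing and $\W^{-1/2}$ is concave. For positive times, $\nabla p\in L^4_tW^{s/2,4}_x$ locally in $t$, and the pressure solves the Hamilton--Jacobi equation $p_t=\frac12|\nabla p|^2$ up to an error in $L^2_t\dot H^s_x$ (Theorem~\ref{thm:weak}).
\item[iii)] The dissipation $\I(\rho(\tau))$ tends to zero exponentially fast (Theorem~\ref{thm:exp}). In \cite{CHSV} this was derived formally for $d=1$.
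\end{itemize}

As with the monotonicity of the Fisher information for the Landau equation \cite{GS}, the sign is not visible in the natural formula for the derivative. The key observation here is that the infinity Laplacian, after a nonlocal correction and a change of sign, is a monotone operator in $L^2$. We then compare the pressure with each of its translates.

Two points remain open. First, we obtain $\Rem_0\ge\frac34\D^2/\W$, whereas $\Rem_\lambda\ge0$ for all $\lambda>0$ is equivalent to this inequality with the constant $1+1/\gamma$. We do not reach that constant, and our rate for $\I$ is $e^{-\lambda\tau}$ instead of the expected $e^{-2\lambda\tau}$. Second, uniqueness of weak solutions is not known in general for $d\ge2$, so ii) and iii) concern the solutions obtained by vanishing viscosity.

Section~\ref{sec:method} puts the remainder in a convenient form, and Section~\ref{sec:ineq} proves \eqref{eq:main}. Section~\ref{sec:flow} applies it to the regularized equation and passes to the limit. Section~\ref{sec:exp} treats the large time behaviour. The regularized solutions are constructed in the appendix.

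\section{Entropy dissipation method}\label{sec:method}

All functions are real, the Fourier transform is unitary, and $|\cdot|$ is the Frobenius norm on matrices. We write $\langle f,g\rangle_s=\int|k|^{2s}\hat f\,\overline{\hat g}\,dk$ and $\|f\|_s^2=\langle f,f\rangle_s$. We also set
\[
H^\infty=\bigcap_nH^n(\R^d),\qquad \X=\{p\in L^\infty(\R^d):\ \nabla p\in H^\infty\},\qquad B[p]=\tfrac12|\nabla p|^2 .
\]
Let $u\in L^1\cap H^\infty$ and $p=(-\Delta)^{-s}u$. Since $\hat u$ is bounded and both $|k|^{-2s}$ and $|k|^{2-4s}$ are locally integrable, we have $p\in\X$ and $\|p\|_s^2=2\W(u)<\infty$. For the same reason,
\[
\dot p:=(-\Delta)^{-s}\nabla\cdot(u\nabla p)\in H^\infty .
\]
Along a smooth solution of \eqref{eq:CV} we have $\dot p=p_t$, and integration by parts gives
\begin{equation}\label{eq:R0}
-\frac12\frac{d\D}{dt}=-\int u_tB-\int u\nabla p\cdot\nabla p_t=\|\dot p\|_s^2+\int u\,\nabla p\cdot\nabla B=\Rem_0(u).
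\end{equation}
The last equality is the definition of the remainder in \cite[Section 2]{CHSV}, where it is rewritten as \eqref{eq:Rlambda}. The confinement enters only through the homogeneity of $W$. Expanding \eqref{eq:Rlambda} with $z\cdot\nabla W=-\gamma W$ and $D^2W(z)z=-(\gamma+1)\nabla W(z)$, we find
\begin{equation}\label{eq:expand}
\Rem_\lambda=\Rem_0-2(\gamma+1)\lambda\D+\gamma(\gamma+1)\lambda^2\W .
\end{equation}

\begin{remark}
The form \eqref{eq:Rlambda} takes negative values if $\xi$ is an arbitrary function. Let $\rho=\rho_1+\rho_2$, with the two parts supported in small balls around $0$ and $e_1$. Take $\xi=0$ on the first ball and $\xi=x_2$ on the second. The form then equals $\iint\rho_1(x)\rho_2(y)\partial_{22}W(x-y)\,dx\,dy<0$. Thus $\W$ is not displacement convex, and any proof of $\Rem_0\ge0$ has to use the relation between $u$ and $p$.
\end{remark}

We use this relation as follows. For any $\phi\in H^\infty$, completing the square in \eqref{eq:R0} gives
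\begin{equation}\label{eq:square}
\Rem_0=\|\dot p-\phi\|_s^2+\Big(\int u\,\nabla p\cdot\nabla(B-2\phi)-\|\phi\|_s^2\Big).
\end{equation}
Regard $p$ as the unknown and write $u=(-\Delta)^sp$. If $\phi$ is built from $p$ by a rule that does not involve $s$, the bracket is \emph{linear} in the operator $(-\Delta)^s$. It is then enough to make the bracket nonnegative for a single second difference. The next section provides such a rule.

\section{Inequalities for the remainder}\label{sec:ineq}

Up to Theorem~\ref{thm:main}, the dimension $d\ge1$ is arbitrary and no sign condition is imposed. For $p\in\X$ define
\begin{equation}\label{eq:defs}
\begin{gathered}
S[p]=|\nabla p|^2+\sum_{i,j}(-\Delta)^{-1}\partial_i\partial_j(\partial_ip\,\partial_jp),\\
\phi[p]=B[p]-\tfrac16S[p],\qquad \chi[p]=\nabla p\cdot\nabla\big(\tfrac13S[p]-B[p]\big).
\end{gathered}
\end{equation}
Here $(-\Delta)^{-1}\partial_i\partial_j$ is the Fourier multiplier $-\omega_i\omega_j$, with $\omega=k/|k|$. Hence $B,S,\phi\in H^\infty$, while $\chi$ and all its derivatives lie in $L^1\cap L^2$. The four maps commute with translations, and $\chi=\nabla p\cdot\nabla(B-2\phi)$ is the expression in \eqref{eq:square}. Differentiation gives
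\begin{equation}\label{eq:sigma2}
-\Delta S=\nabla\cdot(\Delta p\,\nabla p-\nabla B)=(\Delta p)^2-|D^2p|^2 .
\end{equation}
The divergence structure in \eqref{eq:sigma2} is classical. It also appears in the regularity theory of the infinity Laplacian $\nabla p\cdot\nabla B$ in the plane \cite{KZZ}. We start with an identity for the linearization of $\chi$.

\begin{lemma}\label{lem:lin}
Let $p\in\X$ and $q\in H^\infty$. Let a prime denote the derivative at $\theta=0$ along $p+\theta q$, and put $N=qD^2p$. Then
\begin{equation}\label{eq:lin}
\int q\chi'\,dx=\int(\phi')^2dx+\frac1{18}\int(S')^2dx+\frac13\int\big(|\hat N|^2-|\omega\cdot\hat N\omega|^2\big)\,dk ,
\end{equation}
and the last integrand is nonnegative.
\end{lemma}

\begin{proof}
We have $B'=\nabla p\cdot\nabla q$ and $\chi'=\nabla q\cdot\nabla(\frac13S-B)+\nabla p\cdot\nabla(\frac13S'-B')$. Since $\nabla\cdot(q\nabla p)=B'+q\Delta p$,
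\[
\int q\chi'=\frac12\int\nabla(q^2)\cdot\nabla\big(\tfrac13S-B\big)+\int(B'+q\Delta p)\big(B'-\tfrac13S'\big).
\]
Subtract the integral of $(\phi')^2=B'(B'-\frac13S')+\frac1{36}(S')^2$. Using $qB'=\frac12\nabla(q^2)\cdot\nabla p$ and $q\Delta p=\tr N$, we get
\begin{align*}
\int q\chi'-\int(\phi')^2={}&\frac12\int\nabla(q^2)\cdot\big(\tfrac13\nabla S+\Delta p\,\nabla p-\nabla B\big)\\
&-\frac13\int S'\tr N-\frac1{36}\int(S')^2 .
\end{align*}
By \eqref{eq:sigma2}, the vector field in parentheses has divergence $\frac23((\Delta p)^2-|D^2p|^2)$. The first term on the right is therefore $\frac13\int(|N|^2-(\tr N)^2)$. Completing the square,
\begin{equation}\label{eq:almost}
\int q\chi'-\int(\phi')^2=\frac13\int\Big(|N|^2-\big(\tr N+\tfrac12S'\big)^2\Big)+\frac1{18}\int(S')^2 .
\end{equation}

It remains to identify $\tr N+\frac12S'$. By \eqref{eq:defs},
\[
\tfrac12\widehat{S'}=\sum_{i,j}(\delta_{ij}-\omega_i\omega_j)\,\widehat{\partial_iq\,\partial_jp}.
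\]
Write $\partial_iq\,\partial_jp=\partial_i(q\partial_jp)-N_{ij}$. The first part does not contribute, because $\sum_ik_i(\delta_{ij}-\omega_i\omega_j)=0$. Hence $\frac12\widehat{S'}=-\tr\hat N+\omega\cdot\hat N\omega$, and Plancherel's formula turns \eqref{eq:almost} into \eqref{eq:lin}. Finally, $|\omega\cdot\hat N\omega|\le|\hat N|$ because $|\omega|=1$.
\end{proof}

Integrating along a segment shows that $\chi$ is monotone in $L^2$, with a quantitative gain.

\begin{lemma}\label{lem:mono}
Let $p_0,p_1\in\X$ with $q=p_1-p_0\in H^\infty$. Then
\[
\int q\big(\chi[p_1]-\chi[p_0]\big)\ge\int\big(\phi[p_1]-\phi[p_0]\big)^2+\frac1{18}\int\big(S[p_1]-S[p_0]\big)^2+\frac1{18}\int|\nabla q|^4 .
\]
\end{lemma}

\begin{proof}
Put $p_\theta=p_0+\theta q$. Any quadratic map $G$, such as $\phi$ or $S$, satisfies $\frac d{d\theta}G[p_\theta]=G[p_1]-G[p_0]+(2\theta-1)G[q]$. Consequently
\[
\int_0^1\Big(\frac d{d\theta}G[p_\theta]\Big)^2d\theta=\big(G[p_1]-G[p_0]\big)^2+\frac13G[q]^2 .
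\]
Apply Lemma~\ref{lem:lin} at $p_\theta$ and integrate over $\theta\in(0,1)$. This gives the claim with last term $\frac13\int(\phi[q]^2+\frac1{18}S[q]^2)$. Now use the inequality
\begin{equation}\label{eq:elem}
|a-b|^2+2|b|^2\ge\tfrac23|a|^2,
\end{equation}
valid for any nonnegative quadratic form, with $a=B[q]$ and $b=S[q]/6$. The last term is then at least $\frac29\int B[q]^2=\frac1{18}\int|\nabla q|^4$.
\end{proof}

A \emph{symmetric L\'evy operator} is an operator of the form
\[
Af(x)=\kappa f(x)-\tr\big(\Sigma D^2f(x)\big)+\frac12\int\big(2f(x)-f(x+h)-f(x-h)\big)\,\nu(dh).
\]
Here $\kappa\ge0$, $\Sigma$ is a nonnegative symmetric matrix, and $\nu$ is a nonnegative measure with $\int\min(1,|h|^2)\,\nu(dh)<\infty$. With $\delta_hf=f(\cdot+h)-f$, we set
\begin{gather*}
\langle f,g\rangle_A=\kappa\int fg+\int\Sigma\nabla f\cdot\nabla g+\frac12\iint\delta_hf\,\delta_hg\,dx\,\nu(dh),\\
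\|f\|_A^2=\langle f,f\rangle_A,\qquad [v]_\nu^4=\iint|\delta_hv|^4dx\,\nu(dh).
\end{gather*}
The fractional Laplacian corresponds to $\kappa=0$, $\Sigma=0$, $\nu=\nu_s$, and then $\|f\|_A=\|f\|_s$. The next inequality is analogous to that of Stroock and Varopoulos, with the monotone operator $\chi$ in place of a monotone function.

\begin{proposition}\label{prop:SV}
Let $A$ be a symmetric L\'evy operator and let $p\in\X$, with $p\in L^2$ if $\kappa>0$. Then
\[
\int Ap\;\chi[p]\ \ge\ \|\phi[p]\|_A^2+\frac1{18}\|S[p]\|_A^2+\frac1{36}[\nabla p]_\nu^4 .
\]
\end{proposition}

\begin{proof}
The second differences of $p$ are bounded by $C\min(1,|h|^2)$, and $\chi\in W^{1,1}$. By Fubini's theorem and integration by parts,
\[
\int Ap\,\chi=\kappa\int p\chi+\int\Sigma\nabla p\cdot\nabla\chi+\frac12\int\Big(\int\delta_hp\,\delta_h\chi\,dx\Big)\nu(dh).
\]
We bound the three terms separately.

For the last term, apply Lemma~\ref{lem:mono} with $p_0=p$ and $p_1=p(\cdot+h)$, noting that $\delta_hp\in H^\infty$. Since $\chi$, $\phi$ and $S$ commute with translations,
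\[
\int\delta_hp\,\delta_h\chi\ge\int(\delta_h\phi)^2+\frac1{18}\int(\delta_hS)^2+\frac1{18}\int|\delta_h\nabla p|^4 .
\]
For the middle term, diagonalize $\Sigma$ and apply Lemma~\ref{lem:lin} with $q=\partial_ep$ for each eigenvector $e$. Then $\chi'=\partial_e\chi$, $\phi'=\partial_e\phi$ and $S'=\partial_eS$. For the first term, apply Lemma~\ref{lem:mono} with $p_0=0$ and $p_1=p$. Adding the three bounds proves the claim.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ and $p$ be as in Proposition~\ref{prop:SV}, and put $u=Ap$. Let $\dot p$ solve $A\dot p=\nabla\cdot(u\nabla p)$, in the sense that $\|\dot p\|_A<\infty$ and $\langle\dot p,f\rangle_A=-\int u\nabla p\cdot\nabla f$ for all $f\in H^\infty$. Then
\[
\|\dot p\|_A^2+\int u\,\langle D^2p\,\nabla p,\nabla p\rangle\ \ge\ \frac23\Big\|\dot p-\frac12|\nabla p|^2\Big\|_A^2+\frac1{36}[\nabla p]_\nu^4 .
\]
\end{theorem}

\begin{proof}
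As in \eqref{eq:square}, the left-hand side equals $\|\dot p-\phi\|_A^2+\int u\chi-\|\phi\|_A^2$, with $\phi=\phi[p]$ and $\chi=\chi[p]$. By Proposition~\ref{prop:SV} this is at least
\[
\big\|\dot p-B+\tfrac16S\big\|_A^2+2\big\|\tfrac16S\big\|_A^2+\frac1{36}[\nabla p]_\nu^4 ,
\]
and \eqref{eq:elem} concludes the proof.
\end{proof}

\begin{corollary}\label{cor:R0}
Let $d\ge2$ and $0<s<1$. Every nonzero $u\in L^1\cap H^\infty$ satisfies \eqref{eq:main}, with $\dot p$ in place of $p_t$, and
\[
\Rem_0(u)\ge\frac34\,\frac{\D(u)^2}{\W(u)} .
\]
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:main} for $A=(-\Delta)^s$. For the second, $\langle\dot p-B,p\rangle_s=-\D-\frac12\D$ and $\|p\|_s^2=2\W$. The Cauchy--Schwarz inequality gives $\|\dot p-B\|_s^2\ge\frac98\D^2/\W$.
\end{proof}

\begin{remark}
Let $u\ge0$. Minimizing \eqref{eq:expand} in $\lambda$ shows that $\Rem_\lambda\ge0$ for all $\lambda>0$ if and only if $\Rem_0\ge(1+1/\gamma)\D^2/\W$. The self-similar solution, whose energy is a multiple of $t^{-\gamma/(\gamma+2)}$, gives equality. So the constant $3/4$, which depends on neither $d$ nor $s$, should be compared with the limit $1$ of $1+1/\gamma$ as $d\to\infty$.
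\end{remark}

\section{Monotonicity of the dissipation}\label{sec:flow}

Solutions of \eqref{eq:CV} have free boundaries and are not smooth. We therefore work first with
\begin{equation}\label{eq:visc}
u_t=\nabla\cdot J,\qquad J=u\nabla p+\eps\nabla u,\qquad p=(-\Delta)^{-s}u,\qquad \eps>0 .
\end{equation}
By Lemma~\ref{lem:exist}, nonnegative data in $L^1\cap H^\infty$ give global nonnegative solutions in the same class, with $u,\nabla p\in C^1([0,\infty);H^n)$ for all $n$. We call them \emph{smooth solutions}. In the next two statements the Coulomb case $s=1$, $d\ge3$ is also allowed, with $\nu_1=0$. Set
\[
\J=\D(u)+2\eps\int\nabla u\cdot\nabla p,\qquad \Q=\frac23\|p_t-B\|_s^2+\frac1{36}[\nabla p]_{\nu_s}^4 ,
\]
and note that $\int\nabla u\cdot\nabla p=\|u\|_{1-s}^2\ge0$.

\begin{lemma}\label{lem:J}
Smooth solutions of \eqref{eq:visc} satisfy
\[
-\frac12\frac{d\J}{dt}\ge\Q+\frac{2\eps}3\int u|D^2p|^2,\qquad \Q\ge\frac34\frac{\D^2}{\W}.
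\]
\end{lemma}

\begin{proof}
For $f\in H^\infty$ we have $\langle p_t,f\rangle_s=-\int J\cdot\nabla f$. In particular,
\[
-\int\nabla u\cdot\nabla p_t=\langle\Delta p,p_t\rangle_s=-\int J\cdot\nabla\Delta p .
\]
Therefore
\begin{align*}
-\frac12\frac{d\J}{dt}&=\int J\cdot\nabla B-\int J\cdot\nabla p_t-\eps\int\nabla u\cdot\nabla p_t\\
&=\|p_t\|_s^2+\int J\cdot\nabla(B-\eps\Delta p)\\
&=\|p_t-\phi\|_s^2-\|\phi\|_s^2+\int J\cdot\nabla\big(\tfrac13S-B-\eps\Delta p\big).
\end{align*}
By \eqref{eq:sigma2} and $\Delta B=|D^2p|^2+\nabla p\cdot\nabla\Delta p$, the last integral equals
\[
\int u\chi+\eps\int u\Big(\frac13(\Delta p)^2+\frac23|D^2p|^2\Big)+\eps^2\|\Delta p\|_s^2 .
\]
Proposition~\ref{prop:SV} and \eqref{eq:elem} now give the first claim. The second follows as in Corollary~\ref{cor:R0}, because $\langle p_t-B,p\rangle_s=-\frac32\D-\eps\|u\|_{1-s}^2$.
\end{proof}

The free energy $\W+\eps\int u\log u$ of \eqref{eq:visc} is dissipated by the Fisher information
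\[
\D_\eps(u)=\int_{\{u>0\}}u|\nabla p+\eps\nabla\log u|^2=\J+\eps^2F,\qquad F=\int_{\{u>0\}}\frac{|\nabla u|^2}u .
\]

\begin{theorem}\label{thm:fisher}
Let $\eps>0$, and let either $0<s<1$ and $d\ge2$, or $s=1$ and $d\ge3$. Every smooth solution of \eqref{eq:visc} satisfies
\[
\D_\eps(u(t_2))+2\int_{t_1}^{t_2}\Q\,dt\le\D_\eps(u(t_1)),\qquad 0\le t_1<t_2 .
\]
\end{theorem}

\begin{proof}
We may assume that $F(t_1)<\infty$. For $\delta>0$ let $\ell=\log(u+\delta)$ and $F_\delta=\int(u+\delta)|\nabla\ell|^2$. Then $\nabla\ell\in H^\infty$, and $F_\delta\uparrow F$ as $\delta\downarrow0$. We use the identities
\[
(u+\delta)\nabla\big(\Delta\ell+\tfrac12|\nabla\ell|^2\big)=\nabla\cdot\big((u+\delta)D^2\ell\big),\qquad
\frac J{u+\delta}=\eps\nabla\ell+\frac u{u+\delta}\nabla p .
\]
They give
\begin{align*}
-\frac12\frac{dF_\delta}{dt}&=\int u_t\big(\Delta\ell+\tfrac12|\nabla\ell|^2\big)=\int(u+\delta)\,D^2\ell:\nabla\frac J{u+\delta}\\
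&=\eps\int(u+\delta)|D^2\ell|^2+\int u\,D^2p:D^2\ell-\frac\delta2\int\Delta p\,|\nabla\ell|^2 .
\end{align*}
Multiply by $\eps^2$ and add the first inequality of Lemma~\ref{lem:J}. Since
\[
\tfrac23|D^2p|^2+\eps D^2p:D^2\ell+\eps^2|D^2\ell|^2\ge0,
\]
we obtain
\begin{equation}\label{eq:Fdelta}
\frac d{dt}(\J+\eps^2F_\delta)+2\Q\le\eps^2\|\Delta p\|_{L^\infty}\int\frac\delta{u+\delta}\,\frac{|\nabla u|^2}{u+\delta}.
\end{equation}
The last integral is at most $F_\delta$. By Gronwall's lemma, $F_\delta$ is bounded on $[t_1,t_2]$ uniformly in $\delta$, and hence so is $F$. By dominated convergence, the time integral of the right-hand side of \eqref{eq:Fdelta} tends to zero with $\delta$. This proves the theorem.
\end{proof}

We return to $0<s<1$ and remove the viscosity. Assume that
\begin{equation}\label{eq:data}
0\le u_0\in L^1\cap L^\infty,\qquad M=\int u_0>0,\qquad m_2(u_0)<\infty .
\end{equation}
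Choose uniformly bounded nonnegative $u_0^\eps\in C_c^\infty$ of mass $M$, converging to $u_0$ in $L^1((1+|x|^2)dx)$. Let $u^\eps$ be the corresponding smooth solutions. We call $u$ a \emph{vanishing viscosity solution} if, along some sequence $\eps\to0$, $u^\eps(t)$ converges narrowly to $u(t)$ for every $t\ge0$.

\begin{theorem}\label{thm:weak}
Under \eqref{eq:data}, vanishing viscosity solutions exist. Each of them is narrowly continuous, has $u(0)=u_0$, and solves \eqref{eq:CV} in the sense of distributions. Moreover:
\begin{itemize}
\item[i)] For all $t\ge0$,
\[
\W(u(t))+\int_0^t\D(u)=\W(u_0),\qquad m_2(u(t))=m_2(u_0)+2\gamma\int_0^t\W(u).
\]
\item[ii)] There is a set $G\subset(0,\infty)$ of full measure such that, for $t_1<t_2$ in $G$,
\[
\D(u(t_2))+\int_{t_1}^{t_2}\Big(\frac43\big\|p_t-\tfrac12|\nabla p|^2\big\|_s^2+\frac1{18}[\nabla p]_{\nu_s}^4\Big)dt\le\D(u(t_1))\le\frac{\W(u_0)}{t_1}.
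\]
\item[iii)] The function $t\mapsto\W(u(t))^{-1/2}$ is concave.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: bounds.} The functions $u^\eps$ are uniformly bounded in $L^1\cap L^\infty$. They satisfy
\begin{equation}\label{eq:basic}
\frac{d\W}{dt}=-\D-\eps\|u^\eps\|_{1-s}^2,\qquad \int u^\eps x\cdot\nabla p^\eps=-\gamma\W,\qquad \frac{dm_2}{dt}=2\gamma\W+2d\eps M .
\end{equation}
The second identity follows by symmetrization from $z\cdot\nabla W=-\gamma W$, and the third by testing with truncations of $|x|^2$. Furthermore,
\[
\frac12\frac d{dt}\|u^\eps\|_{L^2}^2+\eps\|\nabla u^\eps\|_{L^2}^2=-\frac12\int(u^\eps)^2(-\Delta)^{1-s}u^\eps\le0 .
\]
Since $\|f\|_{1-s}\le\|f\|_{L^2}^s\|\nabla f\|_{L^2}^{1-s}$, it follows that
\begin{equation}\label{eq:viscsmall}
\eps\int_0^T\|u^\eps\|_{1-s}^2\,dt\le C(\eps T)^s .
\end{equation}
By Lemma~\ref{lem:J} the function $\J^\eps$ is nonincreasing, and $0\le\J^\eps\le-2\,d\W/dt$. Hence
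\begin{equation}\label{eq:Jbound}
2\int_t^\infty\Q^\eps\le\J^\eps(t)\le\frac{2\W(u_0^\eps)}t .
\end{equation}

\emph{Step 2: convergence of the density and the energy.} For $\psi\in C_c^\infty$,
\[
\Big|\frac d{dt}\int u^\eps\psi\Big|\le\|\nabla\psi\|_{L^\infty}\sqrt{M\D(u^\eps)}+\eps M\|\Delta\psi\|_{L^\infty},
\]
and $\int_0^\infty\D(u^\eps)\,dt\le C$. The second moments are locally bounded in time. The Arzel\`a--Ascoli theorem therefore gives a vanishing viscosity solution, and every such solution is narrowly continuous with $u(0)=u_0$.

Fix one of them. For each $t$, $u^\eps(t)\to u(t)$ weakly in $L^2$, and the Fourier transforms converge pointwise and boundedly. Moreover $\int_{|k|>R}|k|^{-2s}|\hat u^\eps|^2\le CR^{-2s}$. Thus $\|p^\eps(t)-p(t)\|_s\to0$, boundedly in $t$. In particular $\W(u^\eps(t))\to\W(u(t))$. The same argument shows that $\W(u(t))$ is continuous in $t$.

\emph{Step 3: convergence of the velocity.} Let $\eta_r$ be a standard mollifier. Since $\eta_r(h)\le Cr^{2s}|h|^{-d-2s}$, Jensen's inequality gives
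\[
\|v-\eta_r*v\|_{L^4}^4\le Cr^{2s}[v]_{\nu_s}^4 .
\]
Also $\|\eta_r*\nabla f\|_{L^4}\le C_r\|f\|_s$, because $|k|^{1-s}\hat\eta_r\in L^2\cap L^\infty$. By \eqref{eq:Jbound} and Step 2, $\nabla p^\eps$ is a Cauchy sequence in $L^4((t_1,t_2)\times\R^d)$ whenever $0<t_1<t_2$. Its limit is $\nabla p$. Hence $u^\eps\nabla p^\eps\to u\nabla p$ in distributions, and $u$ solves \eqref{eq:CV}.

Using \eqref{eq:viscsmall} and passing to a subsequence, we find a set $G$ of full measure on which $\nabla p^\eps(t)\to\nabla p(t)$ in $L^4$ and $\eps\|u^\eps(t)\|_{1-s}^2\to0$. Recall that $u^\eps(t)$ converges weakly in $L^2$, and note that $xu^\eps(t)$ converges weakly in $L^{4/3}$. For $t\in G$ we conclude that
\begin{equation}\label{eq:limits}
\lim\J^\eps(t)=\lim\D(u^\eps(t))=\D(u(t)),\qquad \int u\,x\cdot\nabla p=-\gamma\W(u).
\end{equation}

\emph{Step 4: conclusion.} Integrate the first identity in \eqref{eq:basic} over $(t_1,t)$. By \eqref{eq:viscsmall}, \eqref{eq:Jbound} and \eqref{eq:limits} we may let $\eps\to0$, and then $t_1\to0$. This is the energy identity. It implies that $u|x||\nabla p|$ is integrable on $(0,t)\times\R^d$. Testing \eqref{eq:CV} with truncations of $|x|^2$ and using \eqref{eq:limits} gives the identity for $m_2$.

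By Lemma~\ref{lem:J}, $\J^\eps(t_2)+2\int_{t_1}^{t_2}\Q^\eps\le\J^\eps(t_1)$. The functions $p_t^\eps-B[p^\eps]$ converge in distributions to $p_t-\frac12|\nabla p|^2$, and they are bounded in $L^2(t_1,t_2;\dot H^s)$. Weak lower semicontinuity and Fatou's lemma give the first inequality in ii). The second follows from the monotonicity of $\D$ and from i).

Finally, Lemma~\ref{lem:J} gives $d\J^\eps/dt\le-\frac32\D(u^\eps)^2/\W(u^\eps)$. In the limit, $d\D/dt\le-\frac32\D^2/\W$ in distributions on $(0,\infty)$. The function $\W$ is positive and locally Lipschitz there, with $d\W/dt=-\D$. Therefore
\[
\frac{d^2}{dt^2}\W^{-1/2}=\frac12\W^{-3/2}\Big(\frac{d\D}{dt}+\frac32\frac{\D^2}\W\Big)\le0 .\qedhere
\]
\end{proof}

\section{Exponential convergence}\label{sec:exp}

A decay rate for the entropy controls only time integrals of $\I$. Theorem~\ref{thm:weak} turns it into a pointwise bound. The rate for the entropy that we need comes from a separate and classical tool, the comparison of concentrations. We follow V\'azquez \cite{V82} for the parabolic argument, and treat the nonlocal term by Riesz's rearrangement inequality as Ferone and Volzone do \cite{FV}.

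In this section $\lambda=1/(\gamma+2)$, the profile $\rho_\infty$ has mass $M$, and $U(t,x)=t^{-d\lambda}\rho_\infty(t^{-\lambda}x)$. Put $L=(-\Delta)^{1-s}$. Since $\xi$ is constant on the support of $\rho_\infty$,
\begin{equation}\label{eq:Baren}
LU=\frac{d\lambda}t\quad\text{in }\{U>0\},\qquad \lambda m_2(\rho_\infty)=\gamma\W(\rho_\infty).
\end{equation}

\begin{lemma}\label{lem:symm}
Under \eqref{eq:data}, every vanishing viscosity solution satisfies $\W(u(t))\le t^{-\gamma\lambda}\W(\rho_\infty)$ for $t>0$.
\end{lemma}

\begin{proof}
It is enough to treat a smooth solution $u=u^\eps$. Take $t_0>0$ so small that $|\{U(t_0)>0\}|\le M/\|u(0)\|_{L^\infty}$. For $c\ge0$ set
\[
\Phi(c,t)=\int(u(t)-c)_+,\qquad \Psi(c,t)=\int(U(t+t_0)-c)_+ .
\]
We claim that $\Phi\le\Psi$. This is clear for $c=0$ and for $c\ge\|u(0)\|_{L^\infty}$. For the remaining $c$ it holds at $t=0$, since $\Phi(c,0)\le M-cM/\|u(0)\|_{L^\infty}\le\Psi(c,0)$.

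Suppose that the claim fails. Then for some $\eta,T>0$ the function $\Phi-\Psi-\eta t$ has a positive maximum over $[0,\infty)\times[0,T]$, at a point with $c,t>0$. Let $m>0$ be the value of $\Phi-\Psi$ there. Write $U$ for $U(t+t_0)$, and put $E=\{u(t)>c\}$ and $\Omega=\{U>c\}$. The convex function $\Phi(\cdot,t)$ is touched from above at $c$ by the $C^1$ function $\Psi(\cdot,t)+m$. Hence $|E|=|\Omega|>0$. Denoting by $u^*$ the symmetric decreasing rearrangement of $u(t)$, we have
\begin{equation}\label{eq:touch}
\int_Eu=\int_\Omega U+m,\qquad \int_Vu^*=\inf_{a\ge0}\big(\Phi(a,t)+a|V|\big)\le\int_VU+m
\end{equation}
for every ball $V$ centred at the origin.

Let $K_n=\min(n,C_{d,1-s}|x|^{-d-2+2s})$ and $L_nf=\|K_n\|_{L^1}f-K_n*f$. The function $K_n*1_\Omega$ is radially nonincreasing and bounded by $\|K_n\|_{L^1}$. Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, the layer cake formula and \eqref{eq:touch} give
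\[
\int(K_n*1_E)u\le\int(K_n*1_\Omega)u^*\le\int(K_n*1_\Omega)U+m\|K_n\|_{L^1}.
\]
With the first identity in \eqref{eq:touch}, this says that $\int_EL_nu\ge\int_\Omega L_nU$. Since $U$ is bounded and smooth near $\overline\Omega$, we may let $n\to\infty$ and get $\int_ELu\ge\int_\Omega LU$. The set $E$ is bounded, $\int_E\Delta u\le0$ and $\int\nabla\cdot((u-c)_+\nabla p)=0$. Thus, by \eqref{eq:Baren},
\[
\int_Eu_t\le-c\int_ELu\le-\frac{c\,d\lambda}{t+t_0}|\Omega|=\partial_t\Psi(c,t).
\]
On the other hand, $\int_E(u(t')-c)\le\Phi(c,t')$ for $t'\le t$, with equality at $t'=t$. Maximality then gives $\int_Eu_t\ge\partial_t\Psi(c,t)+\eta$, a contradiction.

So $\Phi\le\Psi$, that is, $\int_Vu^*\le\int_VU$ for all centred balls and all times. Using Riesz's inequality again, and the fact that $W*u^*$ and $W*U$ are radially nonincreasing,
\[
2\W(u(t))\le\int u^*\,W*u^*\le\int U\,W*u^*\le\int U\,W*U=2(t+t_0)^{-\gamma\lambda}\W(\rho_\infty).\qedhere
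\]
\end{proof}

\begin{theorem}\label{thm:exp}
Let $d\ge2$ and $0<s<1$. Let $u$ be a vanishing viscosity solution with data as in \eqref{eq:data}, and let $\rho$ be given by \eqref{eq:ss}. There is $C=C(d,s,u_0)$ such that
\[
\I(\rho(\tau))=\int\rho\,\big|\nabla(-\Delta)^{-s}\rho+\lambda y\big|^2dy\le Ce^{-\lambda\tau}\qquad\text{for a.e. }\tau\ge2 .
\]
\end{theorem}

\begin{proof}
We have $\gamma\lambda=1-2\lambda$, and the change of variables gives
\[
\W(\rho)=e^{\gamma\lambda\tau}\W(u),\qquad m_2(\rho)=e^{-2\lambda\tau}m_2(u),\qquad \D(\rho)=e^{(2-2\lambda)\tau}\D(u).
\]
By Theorem~\ref{thm:weak} i) and \eqref{eq:limits}, for almost every $\tau$,
\begin{equation}\label{eq:ode}
\frac{d\W(\rho)}{d\tau}=\gamma\lambda\W(\rho)-\D(\rho),\qquad \frac{dm_2(\rho)}{d\tau}=2\gamma\W(\rho)-2\lambda m_2(\rho),
\end{equation}
and
\begin{equation}\label{eq:I}
\I(\rho)=\D(\rho)-2\gamma\lambda\W(\rho)+\lambda^2m_2(\rho)=-\frac{d\E(\rho)}{d\tau}.
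\end{equation}
In particular $\W(\rho)$ and $m_2(\rho)$ are bounded. Lemma~\ref{lem:symm} and \eqref{eq:Baren} yield $m_2(u(t))\le m_2(u_0)+t^{2\lambda}m_2(\rho_\infty)$. Since $2\lambda<1$, for $\tau\ge1$ we get
\begin{equation}\label{eq:Edecay}
0\le\E(\rho(\tau))-\E(\rho_\infty)\le\frac{\W(\rho_\infty)}{e^\tau-1}+\frac\lambda2m_2(u_0)e^{-2\lambda\tau}\le Ce^{-2\lambda\tau}.
\end{equation}

We now use the monotonicity of $\D(u)$. Outside a null set of times,
\begin{equation}\label{eq:almostmono}
\D(\rho(\tau))\le e^{2(\tau-\sigma)}\D(\rho(\sigma)),\qquad \sigma<\tau .
\end{equation}
The first equation in \eqref{eq:ode} bounds $\int_{\tau-1}^\tau\D(\rho)$, so \eqref{eq:almostmono} gives $\D(\rho(\tau))\le C$ for $\tau\ge1$. By \eqref{eq:ode}, $\W(\rho)$ and $m_2(\rho)$ are then Lipschitz on $[1,\infty)$. Hence \eqref{eq:I} and \eqref{eq:almostmono} imply
\[
\I(\rho(\tau))\le\I(\rho(\sigma))+C(\tau-\sigma),\qquad 1\le\sigma<\tau\le\sigma+1 .
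\]
Average over $\sigma\in(\tau-h,\tau)$ with $h\le1$. By \eqref{eq:I} and \eqref{eq:Edecay}, $\I(\rho(\tau))\le Ce^{-2\lambda\tau}/h+Ch$. The choice $h=e^{-\lambda\tau}$ finishes the proof.
\end{proof}

\appendix
\section{Smooth solutions of the regularized equation}

The following statement is of a standard kind; compare \cite{BIK,CRS}. We prove it in the form used above.

\begin{lemma}\label{lem:exist}
Let $d\ge2$, $0<s\le1$, $2s<d$ and $\eps>0$. For $0\le u_0\in L^1\cap H^\infty$, equation \eqref{eq:visc} has a unique solution with $u(0)=u_0$ that belongs to $C([0,\infty);L^1\cap H^n)$ for all $n$. It conserves mass and satisfies $0\le u\le\|u_0\|_{L^\infty}$. Moreover $u,\nabla p\in C^1([0,\infty);H^n)$ for all $n$.
\end{lemma}

\begin{proof}
Fix $n>d/2+3$ and $\max(0,1-2s)<r<1$, and let $Y=L^1\cap H^n$. The operator $\nabla(-\Delta)^{-s}$ maps $Y$ into $H^{n-r}$. Hence $(f,g)\mapsto f\nabla(-\Delta)^{-s}g$ is bounded from $Y\times Y$ to $L^1\cap H^{n-r}$. The operator $e^{\eps t\Delta}\nabla\cdot$ maps the latter space into $Y$, with norm at most $C(t^{-1/2}+t^{-(1+r)/2})$. The contraction principle, applied to Duhamel's formula, gives a unique local solution, which continues as long as its norm in $Y$ stays bounded.

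This solution vanishes at infinity and solves
\[
u_t=\eps\Delta u+\nabla p\cdot\nabla u+u\Delta p
\]
classically, with bounded coefficients. Thus $u\ge0$, and $\|u\|_{L^1}=\int u$ is constant. At a spatial maximum of $u$ we have $\Delta p=-(-\Delta)^{1-s}u\le0$, so $u\le\|u_0\|_{L^\infty}$. Consequently $\nabla p$ is bounded in the Besov space $B^{-r}_{\infty,\infty}$, uniformly in time. Bony's decomposition \cite[Section 2.8]{BCD} gives
\[
\|u\nabla p\|_{H^{n-r}}\le C\big(\|u\|_{L^\infty}\|\nabla p\|_{H^{n-r}}+\|\nabla p\|_{B^{-r}_{\infty,\infty}}\|u\|_{H^n}\big)\le C(1+\|u\|_{H^n}).
\]
Duhamel's formula and the singular Gronwall lemma now bound $\|u\|_{H^n}$ on bounded time intervals. So the solution is global, for every $n$. The time regularity follows from the equation, since $\nabla(-\Delta)^{-s}\nabla\cdot$ is homogeneous of degree $2-2s\ge0$.
\end{proof}

\end{document}
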